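\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\pr}{pr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

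\begin{document}
\title{Orbit equality for compact groups\\ with simple factors of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit equality problem asks whether a group of linear maps carries one given vector to another.
B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson solved it in polynomial time for tori and asked what can be done for non-commutative groups.

We consider compact groups generated by a connected group and a group of permutation matrices.
We assume only that each simple factor of the connected group has bounded rank.
The number of simple factors, the central torus, the permutation group and the representation are arbitrary.
For all such actions we decide orbit equality in deterministic quasi-polynomial time.
This is a common extension of the theorem for compact tori and of Babai's theorem on string isomorphism.
For connected groups the algorithm runs in polynomial time if each irreducible constituent involves boundedly many simple factors.
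It follows that local unitary equivalence of few-body Hamiltonians is in P, and so is unitary isomorphism of tensors whose singular values have bounded multiplicity.
The proof removes the simple factors by a holonomy argument, and uses Galois symmetry to keep the computation exact.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Here are two questions from different subjects.
\begin{enumerate}
\item Two Hamiltonians on $n$ qubits are given as sums of few-body terms. Do they become equal after changing the basis of each qubit and renumbering the qubits?
\item Two complex three-way arrays are given, and in each direction no singular value occurs more than ten times. Do they differ by unitary changes of basis in the three directions?
\end{enumerate}
Each asks whether two vectors lie in one orbit of a non-commutative compact group.
We answer the first in quasi-polynomial time and the second in polynomial time.

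Section~\ref{ss:background} reviews earlier work, and \S\ref{ss:results} states the main theorem and its limits.
Applications are in \S\ref{ss:applications}, and \S\ref{ss:organization} outlines the proof.

\subsection{Orbit problems beyond tori}\label{ss:background}
B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson~\cite{BDMWW21} gave polynomial time algorithms for orbit equality, orbit closure intersection and orbit closure containment for complex tori.
They deduced an algorithm for compact tori, where the three problems coincide, and they singled out the non-commutative case as the main challenge.

Compact groups have a special place in this challenge.
By the Kempf--Ness theorem~\cite{KN79}, two orbit closures of a complex reductive group meet exactly when their vectors of minimal norm lie in one orbit of a maximal compact subgroup.
Orbit equality for compact groups is therefore the second half of the optimization approach to orbit closure intersection, an approach carried out in~\cite{AGLOW18} for the left-right action.

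Efficient algorithms are known at a few separate points.
Tori are one of them.
For permutation groups the problem is string isomorphism, for which we have the algorithms of Luks~\cite{Luks82} and Babai~\cite{Babai16}.
Unitary conjugacy of tuples of matrices reduces to module isomorphism~\cite{CIK97}.
For tensors, unitary isomorphism is at least as hard as graph isomorphism~\cite{CGQTZ24}, and so is orbit closure intersection~\cite{LW24}.
Chizewer, Everett, Mithal and Qiao~\cite{CEMQ26} recently gave average-case algorithms for unitary isomorphism of random tensors.
Kraus~\cite{Kraus10} gave a procedure for the local unitary equivalence of multi-qubit states.
Outside such special cases, the general method is elimination, which takes time exponential in the dimension of the group.
We know of no earlier subexponential worst-case bound even for $\SU(2)^n$ acting on Hamiltonians with three-body terms.

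\subsection{Compact groups and main results}\label{ss:results}
We specify the group by its Lie algebra and by permutations.

\begin{problem}\label{prob:main}
The input consists of:
\begin{itemize}
\item a basis, of rational skew-symmetric $N\times N$ matrices, of the Lie algebra $\fr k$ of a compact connected group $K^0\subseteq \mathrm{O}(N)$;
\item generators of a group $\Pi$ of permutation matrices that normalizes $\fr k$;
\item two vectors $v,w\in\QQ^N$.
\end{itemize}
Decide whether $v$ and $w$ lie in the same orbit of $K=K^0\Pi$.
\end{problem}

Unitary representations with Gaussian rational data are covered by separating real and imaginary parts.
In particular, a torus may be given by a weight matrix written in binary.
We denote the bit-length of the input by $L$.
The \emph{arity} of the action is the largest number of simple ideals of $\fr k$ that act non-trivially on one irreducible $\fr k$-submodule of $\CC^N$.
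Such a submodule is a tensor product, so the arity is at most $\log_2N$.

\begin{theorem}\label{thm:main}
Fix $r$, and consider the instances of Problem~\ref{prob:main} in which every simple ideal of $\fr k$ has rank at most $r$.
There is a deterministic algorithm that decides orbit equality
\begin{enumerate}
\item in time $\exp\bigl((\log L)^{O(1)}\bigr)$ on all these instances;
\item in time $L^{O(1)}$ if the arity and the orders of the non-abelian composition factors of $\Pi$ are also bounded by a constant.
\end{enumerate}
\end{theorem}

The case $\fr k=0$ consists of the theorems of Babai and Luks, which we use as subroutines.
The case where $\fr k$ is abelian and $\Pi$ is trivial is the result of~\cite{BDMWW21} for compact tori.
The irreducible complex representations of a torus have dimension one, and the theorem allows any constant instead.

\begin{corollary}\label{cor:connected}
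Orbit equality is in polynomial time for compact connected groups whose irreducible constituents on $\CC^N$ have bounded dimension.
\end{corollary}

Turning part~(1) into a polynomial bound would put graph isomorphism in P.
So would dropping the bound on the rank from part~(2), even for connected groups~\cite{CGQTZ24}.

We also obtain the second half of the Kempf--Ness approach for all the groups in the theorem.

\begin{corollary}\label{cor:oci}
Let $K$ be as in Theorem~\ref{thm:main}, and let $v,w\in\QQ(i)^N$ have minimal norm in their orbits under the complexification of $K$.
Whether these orbits have intersecting closures can be decided within the bounds of that theorem.
\end{corollary}

These results fall short of the general goal of~\cite{BDMWW21}.
They do not find vectors of minimal norm, so they say nothing about null cone membership.
They reach simple factors of large rank only under the spectral hypothesis of Corollary~\ref{cor:tensors} below.

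\subsection{Algorithmic applications}\label{ss:applications}
A Hamiltonian on $n$ qubits is \emph{$d$-local} if it is a real linear combination of Pauli strings with at most $d$ factors different from the identity.
We take the coefficients to be rational.

\begin{corollary}\label{cor:hamiltonians}
For fixed $d$, conjugacy of $d$-local Hamiltonians under $\SU(2)^n$ can be decided in polynomial time.
If the qubits may also be permuted, it can be decided in quasi-polynomial time.
\end{corollary}

The second application concerns large unitary groups.
For $v\in(\CC^n)^{\otimes d}$, let $\rho_k(v)=v_{(k)}v_{(k)}^\dagger$, where $v_{(k)}$ is the $n\times n^{d-1}$ flattening of $v$ in direction $k$.
These are the \emph{marginals} of $v$.

\begin{corollary}\label{cor:tensors}
Fix $d$ and $m$.
Let $v,w\in(\QQ(i)^n)^{\otimes d}$, and suppose that the non-zero eigenvalues of each marginal of $v$ have multiplicity at most $m$.
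Whether $w\in\U(n)^d\cdot v$ can be decided in deterministic polynomial time.
\end{corollary}

This is a tensor analogue of the theorem of Babai, Grigoryev and Mount on graphs of bounded eigenvalue multiplicity~\cite{BGM82}.
In contrast to the average-case results of~\cite{CEMQ26}, it holds in the worst case.
No separation between distinct eigenvalues is assumed, and multiplicities are allowed.

\subsection{Organization of the paper}\label{ss:organization}
Section~\ref{sec:prelim} collects background.
Section~\ref{sec:relations} computes relations among algebraic numbers that lie in many different fields.
Section~\ref{sec:monomial} reduces orbit equality for a finite extension of a torus to string isomorphism.
Section~\ref{sec:local} cuts the representation into blocks, each of which sees few simple factors.

The core of the paper is Section~\ref{sec:elim}.
Consider a simple factor of largest dimension.
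A block either breaks its symmetry or ties it rigidly to other such factors.
The ties form a graph with a parallel transport.
In a connected component of this graph, a broken symmetry or a non-trivial holonomy spreads to every vertex.
If there is neither, the component yields a true symmetry of the input, which we use to fix a maximal torus.
In every case all the largest factors disappear at once, so a bounded number of rounds leaves only tori.
Section~\ref{sec:oe} completes the proofs, and Section~\ref{sec:future} lists open problems.

The ties are a Lie algebra form of Scott's lemma on subdirect products of simple groups~\cite{Scott80}.
Treating non-abelian and abelian layers separately is standard for permutation groups~\cite{FHL80,Seress03}.
The lattice of invariant Laurent monomials in Section~\ref{sec:monomial} comes from~\cite{BDMWW21}.

\medskip\noindent\textbf{Conventions.}
All implied constants may depend on $r$.
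An algebraic number is given by its minimal polynomial and an isolating approximation in $\CC$.
A subspace is given by its reduced echelon basis.

\section{Preliminaries}\label{sec:prelim}

\subsection{String isomorphism}
Given generators of a permutation group $\Delta$ of degree $m$ and two colorings of its domain, \emph{string isomorphism} asks for the set of elements of $\Delta$ that carry the first coloring to the second.
This set is empty or a coset.
In the latter case it is returned as a representative and generators of a subgroup.

\begin{theorem}[\cite{Babai16}; \cite{Luks82,BCP82}]\label{thm:string}
String isomorphism can be solved in time $\exp((\log m)^{O(1)})$.
It can be solved in time $m^{O(1)}$ if the non-abelian composition factors of $\Delta$ have bounded order.
\end{theorem}

The second condition passes to subgroups, quotients and extensions.
We freely use the basic polynomial time algorithms for permutation groups~\cite{Seress03} and for integer linear systems~\cite{KB79}.

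\subsection{Complexification}
Write
\[
\fr g=\fr k\otimes\CC=\fr z\oplus\fr s_1\oplus\dots\oplus\fr s_n,
\]
where $\fr z$ is the center and the $\fr s_i$ are simple.
We call the indices $i$ \emph{sites}.
Let $Z=\exp\fr z$, an algebraic torus in $\GL_N(\CC)$, and let $S_i$ be the simply connected group with Lie algebra $\fr s_i$.
The group
\[
G=(Z\times S_1\times\dots\times S_n)\rtimes\Pi
\]
acts on $\fr g$ and on $V=\CC^N$, and it preserves the standard bilinear form on $V$.
It is the complexification of a compact group that acts on $\RR^N$ through $K$.
For a set $J$ of sites we put $S_J=\prod_{i\in J}S_i$ and $\fr s_J=\bigoplus_{i\in J}\fr s_i$.

A vector or subspace is \emph{real} if complex conjugation fixes it.
A real subalgebra of $\fr g$ is the complexification of a subalgebra of $\fr k$.
It is therefore the direct sum of its center and of simple ideals, and these are real.
We will use the following standard consequence of the polar decomposition.

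\begin{lemma}\label{lem:real}
Let $H$ be the complexification of a compact group $H_c$.
Suppose $H$ acts on vector spaces equipped with complex conjugations that commute with $H_c$.
Let $p,q$ be tuples of real vectors and real subspaces.
Then every connected component of $\{h\in H\mid hp=q\}$ meets $H_c$.
\end{lemma}
\begin{proof}
Let $hp=q$, and write $h=k\exp(iX)$ with $k\in H_c$ and $X\in\operatorname{Lie}H_c$.
Conjugating gives $k\exp(-iX)p=q$, so $\exp(2iX)p=p$.
The operator $iX$ is diagonalizable with real eigenvalues, so $\exp(tiX)p=p$ for all real $t$.
Hence the path $k\exp(tiX)$, $0\le t\le1$, stays in the set.
\end{proof}

In particular, $w\in Kv$ if and only if $w\in Gv$.
From now on we work with $G$.

\subsection{Moderate objects}
Let $a$ be the maximum of $2$ and the arity.
We call a quantity \emph{moderate} if it is at most $L^{a^{O(1)}}$.
Thus moderate quantities are always quasi-polynomial, and they are polynomial if $a$ is bounded.

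A vector, matrix or subspace is \emph{moderate} if it is given over a single number field by a description of moderate length.
Linear algebra on $a^{O(1)}$ moderate objects takes moderate time and produces moderate objects.
We may repeat such a construction a bounded number of times.

A longer list of moderate objects may generate a field of exponential degree, and we must never compute in that field.
Galois symmetry lets us avoid it.
The group $\Aut(\CC)$ acts on vectors and matrices entry by entry.
It fixes $v$, $w$ and the elements of $\Pi$, and it preserves $\fr g$ and the image of $G$ in $\GL_N(\CC)$.
An object with at most $D$ conjugates is defined over a field of degree at most $D$.
An object with moderately many entries, moderately many conjugates and moderate logarithmic Weil height is moderate.

\section{Relations among algebraic numbers}\label{sec:relations}
Ge~\cite{Ge93} showed that the lattice of multiplicative relations among given elements of \emph{one} number field can be computed in polynomial time.
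We need the same for numbers that are given separately.

\begin{lemma}\label{lem:relations}
Given algebraic numbers $\alpha_1,\dots,\alpha_m$, we can compute in polynomial time a basis of the lattice $\{c\in\ZZ^m\mid\sum_lc_l\alpha_l=0\}$.
If the $\alpha_l$ are non-zero, the same holds for $\{c\in\ZZ^m\mid\prod_l\alpha_l^{c_l}=1\}$.
\end{lemma}
\begin{proof}
Let $F_k=\QQ(\alpha_k)$, and let $E$ be a Galois number field containing every $F_k$.
The field $E$ is used only in the analysis.
Regard the $\alpha_l$ as elements of $E$ in the additive case, and of $E^\times\otimes\QQ$ in the multiplicative case.
Their conjugates span a finite-dimensional rational representation of $\Gal(E/\QQ)$.
Choose an invariant inner product on it.

Averaging over $\Gal(E/F_k)$ is an orthogonal projection $p_k$ that fixes $\alpha_k$.
Let $x=\sum_lc_l\alpha_l$, in additive notation.
If $p_kx=0$ for all $k$, then $x$ is orthogonal to every $\alpha_k$, and so $x=0$.
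Moreover, $p_k\alpha_l$ is the trace (respectively, the norm) of $\alpha_l$ from $F_kF_l$ to $F_k$, divided by $[F_kF_l:F_k]$.
It can be computed in polynomial time.
Each condition $p_kx=0$ is therefore a condition inside the single field $F_k$.

In the additive case these conditions are linear equations over $\QQ$, and we are done.
In the multiplicative case, we clear denominators, apply Ge's algorithm in each $F_k$, and saturate.
Intersecting over $k$ gives the lattice of all $c$ for which $\prod_l\alpha_l^{c_l}$ is a root of unity.

If $D$ bounds the degrees of the $\alpha_l$, such a root of unity has degree at most $D^m$, and hence order at most $2D^{2m}$.
For each basis vector $c$, we approximate $\sum_lc_l\arg(\alpha_l)/2\pi$ to polynomially many bits and identify this rational number by continued fractions.
The desired lattice is the kernel of the resulting homomorphism to $\QQ/\ZZ$.
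\end{proof}

\section{Orbit equality for finite extensions of tori}\label{sec:monomial}
Let $\Delta$ be a permutation group, and let $\Omega$ be a stable subset of its domain.
Let $\Lambda\subseteq\ZZ^\Omega$ be a $\Delta$-stable lattice such that $\ZZ^\Omega/\Lambda$ is torsion-free.
It defines the torus
\[
T_\Lambda=\{t\in(\CC^\times)^\Omega\mid t^c=1\text{ for all }c\in\Lambda\}.
\]
Suppose that an oracle assigns to each $\delta\in\Delta$ a monomial matrix $\hat\delta$ with underlying permutation $\delta|_\Omega$.
We assume that $\widehat{\delta\delta'}\in T_\Lambda\hat\delta\hat\delta'$, and that all non-zero entries of these matrices belong to a given list of algebraic numbers.

\begin{proposition}\label{prop:monomial}
Given these data and $x,x'\in\CC^\Omega$ with algebraic entries, we can decide whether $x'\in T_\Lambda\hat\delta x$ for some $\delta\in\Delta$.
The algorithm runs in polynomial time with calls to string isomorphism.
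In these calls, every non-abelian composition factor is a section of $\Delta$.
\end{proposition}
\begin{proof}
We repeatedly compute a coset $\delta_0\Delta_1$ that contains all solutions $\delta$.
If there is no such coset, we reject.
Otherwise we replace $\Delta$ by $\Delta_1$ and $x'$ by $\hat\delta_0^{-1}x'$.
We call this \emph{passing to the coset}.

\emph{Supports.}
Pass to the coset of all $\delta$ that carry the support of $x$ to that of $x'$.
Then replace $\Omega$ by the common support, and $\Lambda$ by its intersection with the new $\ZZ^\Omega$.

Let $A\subseteq\CC^\times$ be the group generated by the given list and the entries of $x$ and $x'$.
Lemma~\ref{lem:relations} gives a presentation of $A$, which we now write additively.
Put $M=\Hom(\Lambda,A)$, and let $y,y'\in M$ be the maps $c\mapsto x^c$ and $c\mapsto x'^c$.
These maps determine the $T_\Lambda$-orbits of $x$ and $x'$.
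The matrices $\hat\delta$ induce an affine action
\[
\delta\cdot y=\delta_*y+\gamma(\delta)
\]
of $\Delta$ on $M$, where $\delta_*$ comes from permuting $\Omega$.
We must decide whether $y'\in\Delta\cdot y$.

\emph{Matching up to torsion.}
Let $e=|\Delta|$.
There is an $m_0\in M$ with $m_0-\delta_*m_0=e\gamma(\delta)$ for all $\delta$, namely $\sum_\delta\gamma(\delta)$.
There is also an equivariant map $P\colon\ZZ^\Omega\to\Lambda$ that is multiplication by $e$ on $\Lambda$, namely the sum of the conjugates of any projection onto $\Lambda$.
It suffices to impose these conditions for generators of $\Delta$, so we find such $m_0$ and $P$ by solving integer linear systems.

The map $y\mapsto ey-m_0$ intertwines the affine action with the linear one.
Hence the coloring
\[
\Omega\to A,\qquad\omega\mapsto(ey-m_0)(P\mathbf e_\omega)
\]
depends equivariantly on $y$, where $\mathbf e_\omega$ is the standard basis vector.
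Two points with the same coloring differ by an element killed by $e^2$.
Pass to the coset that matches the colorings of $y$ and $y'$.
Now $y'$ and the whole orbit of $y$ lie in $y+\Hom(\Lambda,B)$, where $B=\{\alpha\in A\mid e^2\alpha=0\}$.

\emph{Matching the torsion.}
The group $B$ is finite and cyclic.
The primes dividing $|B|$ divide $e$, so they are at most the degree of $\Delta$.
Choose $B'\subset B$ of prime index $\ell$.
Since $\Lambda$ is a direct summand of $\ZZ^\Omega$,
\[
\Hom(\Lambda,B)/\Hom(\Lambda,B')=\Hom(\Lambda,\FF_\ell)=\FF_\ell^\Omega/C
\]
for a $\Delta$-stable subspace $C$.
The map $\delta\mapsto\delta\cdot y-y$ is a cocycle with values in this quotient.
Therefore
\[
\widetilde\Delta=\{(u,\delta)\in\FF_\ell^\Omega\rtimes\Delta\mid u+C=\delta\cdot y-y\}
\]
is a group.
It is generated by $C$ and by lifts of the generators of $\Delta$, and it acts faithfully on the union of $\Omega\times\FF_\ell$ and the domain of $\Delta$.

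The element $(u,\delta)$ carries the graph of the zero function to the graph of $u$.
Choose $u'\in\FF_\ell^\Omega$ representing $y'-y$.
Then $\delta\cdot y\equiv y'$ modulo $\Hom(\Lambda,B')$ if and only if some lift of $\delta$ carries the graph of zero to the graph of $u'$.
One call to string isomorphism finds these $\delta$.
We pass to this coset and replace $B$ by $B'$.
After at most $\log_2|B|$ repetitions we have either rejected or reached $y=y'$.
\end{proof}

\section{Blocks and local computations}\label{sec:local}

\subsection{Blocks}
Let $V=\bigoplus_jV_j$ be the isotypic decomposition under $\fr g$, with projections $\pr_j$.
The $V_j$ and the $\fr s_i$ can be computed in polynomial time, each over its own field of definition, by the standard algorithms for semisimple algebras~\cite{FR85}.

A \emph{block} is a pair $b=(j,c)$ with $c\in\{1,\dots,N\}$ and $\pr_j\mathbf e_c\ne0$.
Let $V_b$ be the $\fr g$-module generated by $\pr_j\mathbf e_c$.
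Let $J(b)$ be the set of sites that act non-trivially on it, so that $|J(b)|\le a$.
The torus $Z$ acts on $V_b$ by scalars.
Both $G$ and $\Aut(\CC)$ permute the blocks.
Let $\bar b=(\bar j,c)$, where $V_{\bar j}$ is the component dual to $V_j$; it is also the complex conjugate of $V_j$.

For $x\in V$, let $x_b\in V_b^*$ be the restriction of the linear form $(x,\cdot)$ to $V_b$.
The $V_b$ span $V$, so the equivariant map $x\mapsto(x_b)_b$ is injective.

We refer to $v$ and $w$ as the two \emph{sides}.
For a side $\sigma\in\{v,w\}$ we put
\[
u_b^\sigma=\sigma_b\otimes\sigma_{\bar b}\in V_b^*\otimes V_{\bar b}^*.
\]
The torus $Z$ acts trivially on this tensor product.
The vector $u_b^\sigma$ is real for the conjugation that conjugates both factors and swaps them.

\begin{lemma}\label{lem:restrictions}
For each block $b$, the elements of $\Pi$ have only moderately many different restrictions to $V_b$, $V_{\bar b}$ and $\fr s_{J(b)}$.
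These can be listed in moderate time.
The same holds for restrictions to a single $\fr s_i$.
\end{lemma}
\begin{proof}
Project the elementary matrices $E_{cc'}$ orthogonally onto $\fr s_{J(b)}$ with respect to the trace form.
Choose a basis among the images; it has $O(a)$ elements.
The restriction of $\pi\in\Pi$ to $\fr s_{J(b)}$ is determined by $\pi b$ and by the images of the chosen index pairs.
It determines the restrictions to $V_b$ and $V_{\bar b}$, because $\pi$ carries their distinguished generators to those of $V_{\pi b}$ and $V_{\pi\bar b}$.
So it suffices to enumerate one $\Pi$-orbit, of size $N^{O(a)}$.
The argument for $\fr s_i$ is the same.
\end{proof}

\subsection{Local transporters}
The next lemma is the only place where we use elimination in more than a bounded number of variables.

\begin{lemma}\label{lem:local}
Let $J$ be a set of at most $a$ sites.
For $i\in J$, let $\cY_i,\cY_i'$ be sets of moderately many moderate subalgebras of $\fr s_i$.
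Let $u,u'$ be moderate vectors in a representation of $\fr s_J$ given by moderate matrices.
In moderate time we can list moderate elements of $S_J$ that belong to
\[
R=\{k\in S_J\mid ku=u',\ k\cY_i=\cY_i'\text{ for all }i\in J\}
\]
and meet every connected component of $R$.
\end{lemma}
\begin{proof}
Each $\fr s_i$ has bounded dimension, so we can compute a moderate Chevalley basis.
The group $S_i$ is a product of a fixed, bounded sequence of root subgroups.
Indeed, it is the square of its big Bruhat cell, and elements of its maximal torus are bounded products of root elements.
This gives a surjection $\CC^{O(a)}\to S_J$.
The action on the given representation and on $\fr s_J$ is polynomial, of moderate degree, in these parameters.

For each $i$, greedily choose at most $\dim\fr s_i$ members of $\cY_i$ whose common normalizer in $\fr s_i$ equals that of all members.
There are moderately many ways to assign images in $\cY_i'$ to the chosen members.
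Fix one assignment, and add the equation $ku=u'$.
We obtain a polynomial system in $O(a)$ variables, of moderate degree, over one field of moderate degree.
We regard it as a real system, with two further variables for a primitive element of that field.
By~\cite[Chapter~13]{BPR06}, we can compute in moderate time a moderate point in every connected component of its solution set.

In $S_J$, each component of the solution set is a coset of a connected group that normalizes every member of every $\cY_i$.
So it either lies in $R$ or is disjoint from $R$.
We decide which by applying the sample point to the members of the $\cY_i$, one at a time.
\end{proof}

For a single site and $u=u'=0$, the system has bounded degree and a bounded number of variables in a fixed faithful representation of $S_i$.
In that case we can also decide in moderate time whether two moderate elements lie in the same component~\cite[Chapter~16]{BPR06}.

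\section{Eliminating the simple factors}\label{sec:elim}
We now attach extra structure to $v$ and $w$ until only tori preserve it.

A \emph{marking} is a finite set $\cX$ of subalgebras of $\fr g$, each contained in some $\fr s_i$.
We write $\cX_i$ for the members contained in $\fr s_i$.

\begin{definition}
A pair of markings $(\cX^v,\cX^w)$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Each marking is stable under $\Aut(\CC)$ and consists of moderately many real, moderate subalgebras.
\item If $w\in Gv$, then there is a $g\in G$ with $gv=w$ and $g\cX^v=\cX^w$.
\end{enumerate}
\end{definition}

The pair of empty markings is admissible.
For a side $\sigma$, let $\fr l_i^\sigma\subseteq\fr s_i$ be the common normalizer of the members of $\cX_i^\sigma$.
It is a real subalgebra.

\begin{proposition}\label{prop:elim}
In moderate time we can compute an admissible pair for which every $\fr l_i^\sigma$ is abelian.
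\end{proposition}

Suppose we have an admissible pair for which some $\fr l_i^\sigma$ is not abelian.
Let $m$ be the largest dimension of a simple ideal of any $\fr l_i^\sigma$.
The simple ideals of dimension $m$ on side $\sigma$ are the \emph{vertices} of that side.
We describe one round, which decreases $m$.

\subsection{Links and holonomy}
For a block $b$, put $\fr l_b^\sigma=\bigoplus_{i\in J(b)}\fr l_i^\sigma$.
Let $\fr h_b^\sigma\subseteq\fr l_b^\sigma$ be the annihilator of $u_b^\sigma$.
This is again a real subalgebra.

\begin{lemma}\label{lem:link}
Suppose $\fr h_b^\sigma$ projects onto a vertex $\fr x\subseteq\fr l_b^\sigma$.
Then exactly one simple ideal $\fr a$ of $\fr h_b^\sigma$ has a non-zero projection to $\fr x$.
It projects isomorphically onto a set of vertices, which we call its support, and it projects to zero in all other simple ideals and in the center of $\fr l_b^\sigma$.
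\end{lemma}
\begin{proof}
The center and the simple ideals of $\fr h_b^\sigma$ project to pairwise commuting ideals of $\fr x$ that span $\fr x$.
So exactly one of them has non-zero image, and it is a simple ideal $\fr a\cong\fr x$.
Every projection of $\fr a$ is zero or injective.
By the maximality of $m$, an injective projection to a simple ideal is an isomorphism onto a vertex.
The projection to the center vanishes because $\fr a$ is perfect.
\end{proof}

For $\fr x,\fr y$ in the support of $\fr a$, the two projections compose to a real isomorphism $\fr x\to\fr y$.
We call it a \emph{link}.
The inverse of a link is a link.
Taking the links from all blocks, we obtain a multigraph on the vertices of each side.

The \emph{transport} along a walk is the composition of its links.
A connected component of the graph is \emph{flat} if transport depends only on the endpoints of the walk.
In that case we write $\Theta_{\fr x\fr y}\colon\fr x\to\fr y$ for it, and we define the diagonal algebra
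\[
\fr d=\Bigl\{\sum_{\fr y}\Theta_{\fr x\fr y}X\Bigm|X\in\fr x\Bigr\}.
\]
Here $\fr y$ runs over the component.
The algebra $\fr d$ is isomorphic to $\fr x$ and does not depend on the choice of $\fr x$.

Finally, a \emph{local isomorphism} from $(\sigma,b)$ to $(\sigma',b')$ is an element $g\in G$ with
\[
gb=b',\qquad gu_b^\sigma=u_{b'}^{\sigma'},\qquad g\cX_i^\sigma=\cX_{gi}^{\sigma'}\ \text{ for all }i\in J(b).
\]

\subsection{One round}

\begin{algorithm}\label{algo:round}\emph{Removing the largest simple ideals:}
\begin{description}
\item[Input] An admissible pair of markings.
\item[Step 1] For each side $\sigma$, block $b$ and vertex $\fr x\subseteq\fr l_b^\sigma$, let $\fr p$ be the projection of $\fr h_b^\sigma$ to $\fr x$.
\begin{enumerate}[label=(\alph*)]
\item If $\fr p=\fr x$, record the links given by Lemma~\ref{lem:link}.
\item If $0\ne\fr p\ne\fr x$, declare $\fr p$ a \emph{seed} at $\fr x$.
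\item If $\fr p=0$, let $\fr o$ be the line spanned by the first echelon basis vector of $\fr x$.
For every local isomorphism $g$ from $(\sigma,b)$ to any $(\sigma',b')$, declare $g\fr o$ a seed at the vertex $g\fr x$ of side $\sigma'$.
\end{enumerate}
\item[Step 2] For each vertex $\fr x$ in a component that is not flat, find the least $t$ for which two walks of length at most $t$ from $\fr x$ have the same endpoint but different transports $\theta,\theta'$.
For all such pairs of walks, add the fixed subalgebra of $\theta^{-1}\theta'$ to the marking.
\item[Step 3] In each flat component that has a seed, transport every seed to every vertex, and add the results to the marking.
\item[Step 4] In each flat component without seeds, let $X_1,\dots,X_m$ be the echelon basis of $\fr d$.
Take the lexicographically first $c\in\{0,\dots,m\}^m$ for which $\sum_kc_kX_k$ is regular in $\fr d$.
Its centralizer in $\fr d$ is a Cartan subalgebra.
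Add the projections of this Cartan subalgebra to all vertices of the component.
\end{description}
\end{algorithm}

The vector $c$ in Step~4 exists because regularity is the non-vanishing of a polynomial of degree at most $m$.
This step makes a choice that is not equivariant, and the next lemma is what justifies it.

\begin{lemma}\label{lem:symmetry}
If a component on side $\sigma$ is flat and has no seeds, then its diagonal algebra $\fr d$ annihilates the vector $\sigma$.
\end{lemma}
\begin{proof}
Fix a block $b$.
Every vertex of the component that lies in $\fr l_b^\sigma$ falls under case~(a), since (b) and (c) would place a seed at it.
These vertices are therefore partitioned into the supports of certain simple ideals $\fr a$ of $\fr h_b^\sigma$.
By flatness, the projection of $\fr d$ to the sum of the vertices in the support of $\fr a$ is exactly $\fr a$.
So the image of $\fr d$ in $\fr l_b^\sigma$ lies in $\fr h_b^\sigma$, and $\fr d$ annihilates $\sigma_b\otimes\sigma_{\bar b}$.

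If $\sigma_b\ne0$, then $\sigma_{\bar b}\ne0$, and it follows that $\fr d$ preserves the line through $\sigma_b$.
Being perfect, $\fr d$ acts trivially on that line.
Thus $\fr d$ annihilates every $\sigma_b$, and hence $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
We show that Algorithm~\ref{algo:round} runs in moderate time, preserves admissibility and decreases $m$.
Since $m$ is bounded in terms of $r$, a bounded number of rounds then suffices.

\emph{Seeds.}
Consider case~(c).
By Lemma~\ref{lem:restrictions}, only moderately many restrictions of the $\Pi$-part of $g$ need to be considered.
For each of them, the possible $S_{J(b')}$-parts form a set $R$ as in Lemma~\ref{lem:local}.
The connected stabilizer of the data at $(\sigma,b)$ has Lie algebra $\fr h_b^\sigma$, which centralizes $\fr x$ because $\fr p=0$.
So $g\fr o$ is constant on each component of $R$.
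Lemma~\ref{lem:local} therefore lists all the seeds.
The line $\fr o$ is real, since the echelon basis of a real subspace is real.
By Lemma~\ref{lem:real}, all the lines $g\fr o$ are real.
The seeds in case~(b) are real as well.

\emph{Progress.}
Every vertex receives at least one new member of the marking, and each new member is a real, non-zero, proper subalgebra of its vertex.
In Step~2 this holds because $\theta^{-1}\theta'$ is a real automorphism different from the identity.
It is therefore semisimple, and a semisimple automorphism of a simple Lie algebra has a non-zero fixed vector~\cite{BM55}.

A simple Lie algebra does not normalize a non-zero proper subalgebra.
So the new $\fr l_i^\sigma$ arises from the old one by replacing each vertex with a proper subalgebra.
All its simple ideals have dimension less than $m$.

\emph{Condition} (A2).
Suppose $gv=w$ and $g\cX^v=\cX^w$ for the old markings.
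Then $g$ carries the vertices, the algebras $\fr h_b^v$ and the links of side $v$ to those of side $w$.
It also carries the seeds of side $v$ onto those of side $w$.
In case~(c), this is because composing a local isomorphism with $g$ or $g^{-1}$ gives another one.
Hence $g$ matches the members added in Steps~2 and~3.

It also carries each diagonal algebra $\fr d$ from Step~4 to a diagonal algebra $\fr d'$ on side $w$.
Cartan subalgebras of $\fr d'$ are conjugate under the connected subgroup of $G$ with Lie algebra $\fr d'$.
This subgroup fixes $w$ by Lemma~\ref{lem:symmetry}.
It normalizes every old member of $\cX^w$, and it centralizes the vertices of all other components.
Multiplying $g$ by one element of each such subgroup, we match the members added in Step~4 as well.

\emph{Condition} (A1) \emph{and running time.}
Every step commutes with $\Aut(\CC)$.
For the choices in Steps~1(c) and~4, this is why we used echelon bases.
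So the new markings are stable under $\Aut(\CC)$.
Step~1 consists of moderately many local computations, and so the links and seeds are moderate.

It remains to control transport, which multiplies links defined over many different fields.
From each vertex $\fr x$, run a breadth-first search.
Stop when two different transports to one vertex appear, or when the component is found to be flat.
Until then, the transport from $\fr x$ to a vertex $\fr y$ is unique.
It is therefore fixed by every field automorphism that fixes $\fr x$ and $\fr y$, and so it has polynomially many conjugates.
In echelon bases it is a product of polynomially many moderate matrices of bounded size, so its height is moderate.
Thus it is moderate, once we rewrite it over the field generated by its entries.

Each step of the search multiplies one such transport by one link.
In particular, the walks in Step~2 have only moderately many different transports, all of them moderate.

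In Step~4, we group the summands $\Theta_{\fr x\fr y}X$ into Galois orbits over the field of definition of $\fr x$, and we sum each orbit as a trace.
This computes $\fr d$ over that field.
The remaining operations involve boundedly many moderate objects each.
\end{proof}

\section{The orbit equality algorithm}\label{sec:oe}
It remains to bring the problem into the form treated in Section~\ref{sec:monomial}.

\begin{algorithm}\label{algo:main}\emph{Deciding orbit equality:}
\begin{description}
\item[Input] An instance of Problem~\ref{prob:main}.
\item[Step 1] Compute markings $\cX^v,\cX^w$ as in Proposition~\ref{prop:elim}.
\item[Step 2] Find $g_0\in G$ with $g_0\cX^v=\cX^w$. If there is none, the orbits are different.
\item[Step 3] Let $\Gamma$ be the stabilizer of $\cX^v$ in $G$. Represent $\Gamma/\Gamma^0$ as a permutation group.
\item[Step 4] Using Proposition~\ref{prop:monomial}, decide whether $g_0^{-1}w\in\Gamma v$.
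\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:real} and condition~(A2).
We explain how to carry out Steps~2--4.

\emph{Step 2.}
Each set $\pi\cX_i^\sigma$, with $\pi\in\Pi$, is a set of subalgebras at the site $\pi i$.
By Lemma~\ref{lem:restrictions} there are moderately many such sets.
Using Lemma~\ref{lem:local}, we sort those at each site $i'$ into $S_{i'}$-conjugacy classes.
The group $\Pi$ permutes the pairs (site, class), and each side singles out one pair at every site.

One call to string isomorphism finds all $\pi$ such that $\pi\cX_i^v$ is conjugate to $\cX_{\pi i}^w$ for every $i$.
For one such $\pi$, we choose a conjugating element at each site, and this gives $g_0$.
The same call gives generators of the image of $\Gamma$ in $\Pi$, and we lift them to $\Gamma$ in the same way.

We do not write down $w'=g_0^{-1}w$ as a vector in $V$.
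We only compute its components $w'_b$.
Each involves at most $a$ sites and is therefore moderate.

\emph{Step 3.}
Let $L_i$ be the stabilizer of $\cX_i^v$ in $S_i$, and let $Z_i$ be its identity component.
The Lie algebra $\fr l_i^v$ is real and abelian, so $Z_i$ is a torus.
Hence $\Gamma^0=Z\times\prod_iZ_i$ is a torus.
Put $\Delta=\Gamma/\Gamma^0$.
This group is generated by the lifts from Step~2 and by the groups $L_i/Z_i$.

Let $\Phi$ be the set of all cosets $Z_{\pi i}k\subseteq S_{\pi i}$, where $i$ is a site, $\pi\in\Pi$, and $k\pi\cX_i^v=\cX_{\pi i}^v$.
By Lemmas~\ref{lem:restrictions} and~\ref{lem:local}, we can list a moderate representative of each coset in $\Phi$ and recognize equal cosets.
An element $(z,(k_i)_i,\pi)\in\Gamma$ permutes $\Phi$ by
\[
Z_is\mapsto Z_{\pi i}\,k_{\pi i}\,\pi(s),
\]
and it permutes $\{1,\dots,N\}$ by $\pi$.
The kernel of the joint action is $\Gamma^0$, so $\Delta$ is a permutation group of moderate degree.

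From $\delta\in\Delta$ we can read off $\pi$ and the cosets $Z_ik_i$, by looking at the images of the trivial cosets.
Taking for each $k_i$ the listed representative, we obtain a lift $\hat\delta\in\Gamma$.

\emph{Step 4.}
Decompose every $v_b$ and every $w'_b$ into weight vectors for $\Gamma^0$.
Let $\Omega$ be the union of the $\Gamma$-orbits of the lines spanned by the non-zero weight components, each line being labeled by its block.
The image of such a line under $\hat\delta$ depends only on the restriction of $\pi$ to the block and on at most $a$ elements of $\Phi$.
So $\Omega$ has moderate size and can be listed.
Its lines have moderate basis vectors.

The group $\Gamma$ acts monomially on the external direct sum $\CC^\Omega$ of these lines.
The entries of the matrices $\hat\delta$ belong to a moderate list of moderate numbers, because each depends on the same local data.
The weight components of $v$ and $w'$ define vectors $x,x'\in\CC^\Omega$.
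Since $\Gamma$ permutes the weight spaces, an element of $\Gamma$ carries $v$ to $w'$ if and only if it carries $x$ to $x'$.

The image of $\Gamma^0$ in $(\CC^\times)^\Omega$ is $T_\Lambda$, where $\Lambda$ is the lattice of integer linear relations among the weights of the lines.
In a basis of $\fr z\oplus\bigoplus_i\fr l_i^v$, the coordinates of these weights are moderate algebraic numbers.
So Lemma~\ref{lem:relations} computes $\Lambda$.
We add $\Omega$ to the domain of $\Delta$ and apply Proposition~\ref{prop:monomial}.

\emph{Running time.}
The algorithm takes moderate time apart from the calls to string isomorphism, all of which have moderate degree.
Since $a=O(\log L)$, part~(1) follows from Theorem~\ref{thm:string}.

For part~(2), moderate means polynomial.
The group $\Delta$ has the normal subgroup $\prod_iL_i/Z_i$, and the quotient is a subgroup of $\Pi$.
Each $L_i/Z_i$ is a quotient of a finite subgroup of $S_i$~\cite{BS64}.
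As $S_i$ has a faithful representation of bounded dimension, Jordan's theorem gives that finite subgroup an abelian normal subgroup of bounded index.
So the non-abelian composition factors of $\Delta$ have bounded order, and the second half of Theorem~\ref{thm:string} applies to every call.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:connected}, \ref{cor:oci} and \ref{cor:hamiltonians}]
A bound on the dimension of the irreducible constituents bounds both the ranks and the arity.
This gives Corollary~\ref{cor:connected}.

By the Kempf--Ness theorem~\cite{KN79}, the orbit of a vector of minimal norm is closed, and the vectors of minimal norm in it form one $K$-orbit.
So in Corollary~\ref{cor:oci} the closures meet if and only if $w\in Kv$.
We decide this on $\CC^N=\RR^{2N}$.

For Corollary~\ref{cor:hamiltonians}, use the $O((3n)^d)$ Pauli strings as coordinates.
The Lie algebra of $\SU(2)^n$ acts by rational skew-symmetric matrices, with rank one factors and arity at most $d$.
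Permutations of the qubits permute the coordinates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensors}]
Reject unless $\rho_k(v)$ and $\rho_k(w)$ have the same characteristic polynomial for every $k$.
Put $X_k=\rho_k(v)\oplus\rho_k(w)$, acting on $\CC^n\oplus\CC^n$.
Let $K_k$ be the group of unitaries that commute with $X_k$ and fix its kernel pointwise.
It is a product of unitary groups of size at most $2m$, and its Lie algebra is defined by rational linear equations.
The connected group $K_1\times\dots\times K_d$ acts on $(\CC^n\oplus\CC^n)^{\otimes d}$ with arity at most $d$.

Let $\tilde v$ be $v$ placed in the first summand of every factor, and let $\tilde w$ be $w$ placed in the second.
We claim that $w\in\U(n)^dv$ if and only if $\tilde w\in(K_1\times\dots\times K_d)\tilde v$.

Suppose $(g_1\otimes\dots\otimes g_d)v=w$.
Then $g_k\rho_k(v)g_k^{-1}=\rho_k(w)$.
Let $h_k$ exchange the images of these two marginals by $g_k$ and $g_k^{-1}$, and fix $\ker X_k$.
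Then $h_k\in K_k$, and $h_1\otimes\dots\otimes h_d$ carries $\tilde v$ to $\tilde w$.

Conversely, suppose unitaries $h_k$ carry $\tilde v$ to $\tilde w$.
Then $h_k$ maps the image of $\rho_k(v)$ isometrically onto the image of $\rho_k(w)$.
Extending these isometries to unitaries of $\CC^n$, we carry $v$ to $w$.

This proves the claim, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:future}
We have shown that non-commutativity alone does not make orbit equality hard for compact groups.
Arbitrarily many small simple factors, coupled to each other and to a torus, add at most a quasi-polynomial cost to string isomorphism.
For the groups in Problem~\ref{prob:main}, the remaining obstacle to a quasi-polynomial algorithm is a simple factor of large rank.
Three questions stand out.

The first is whether unitary isomorphism of arbitrary tensors can be decided in quasi-polynomial time.
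Our local computations are exponential in the dimension of a simple factor, so a new idea is needed when the marginals have large multiplicities.

The second is whether the bound on the arity can be removed from Theorem~\ref{thm:main}(2).
A test case is the local unitary equivalence of $n$-qubit states, given by all their amplitudes, in time $2^{O(n)}$.

The third concerns complex groups with simple factors of bounded rank.
Corollary~\ref{cor:oci} treats vectors of minimal norm.
For arbitrary vectors the local stabilizers need not be reductive, and our proof of Lemma~\ref{lem:symmetry} breaks down.

\begin{thebibliography}{BDM{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AGL+18]{AGLOW18}
Z.~Allen-Zhu, A.~Garg, Y.~Li, R.~Oliveira, and A.~Wigderson.
Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing.
In \emph{STOC}, 2018.

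\bibitem[Bab16]{Babai16}
L.~Babai.
Graph isomorphism in quasipolynomial time.
In \emph{STOC}, 2016. arXiv:1512.03547.

\bibitem[BCP82]{BCP82}
L.~Babai, P.~J. Cameron, and P.~P. P\'alfy.
On the orders of primitive groups with restricted nonabelian composition factors.
\emph{J. Algebra}, 79:161--168, 1982.

\bibitem[BGM82]{BGM82}
L.~Babai, D.~Yu. Grigoryev, and D.~M. Mount.
Isomorphism of graphs with bounded eigenvalue multiplicity.
In \emph{STOC}, 1982.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem[BM55]{BM55}
A.~Borel and G.~D. Mostow.
On semi-simple automorphisms of Lie algebras.
\emph{Ann. of Math.}, 61:389--405, 1955.

\bibitem[BS64]{BS64}
A.~Borel and J.-P. Serre.
Th\'eor\`emes de finitude en cohomologie galoisienne.
\emph{Comment. Math. Helv.}, 39:111--164, 1964.

\bibitem[BDM+21]{BDMWW21}
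P.~B\"urgisser, M.~L. Do\u{g}an, V.~Makam, M.~Walter, and A.~Wigderson.
Polynomial time algorithms in invariant theory for torus actions.
In \emph{CCC}, 2021. arXiv:2102.07727.

\bibitem[CGQ+24]{CGQTZ24}
Z.~Chen, J.~A. Grochow, Y.~Qiao, G.~Tang, and C.~Zhang.
On the complexity of isomorphism problems for tensors, groups, and polynomials III: actions by classical groups.
In \emph{ITCS}, 2024.

\bibitem[CIK97]{CIK97}
A.~Chistov, G.~Ivanyos, and M.~Karpinski.
Polynomial time algorithms for modules over finite dimensional algebras.
In \emph{ISSAC}, 1997.

\bibitem[CEMQ26]{CEMQ26}
J.~Chizewer, S.~Everett, D.~Mithal, and Y.~Qiao.
Random tensor isomorphism under orthogonal and unitary actions.
arXiv:2603.27128, 2026.

\bibitem[FR85]{FR85}
K.~Friedl and L.~R\'onyai.
Polynomial time solutions of some problems in computational algebra.
In \emph{STOC}, 1985.

\bibitem[FHL80]{FHL80}
M.~Furst, J.~Hopcroft, and E.~Luks.
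Polynomial-time algorithms for permutation groups.
In \emph{FOCS}, 1980.

\bibitem[Ge93]{Ge93}
G.~Ge.
\emph{Algorithms related to multiplicative representations of algebraic numbers}.
PhD thesis, University of California, Berkeley, 1993.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8:499--507, 1979.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic Geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

\bibitem[Kra10]{Kraus10}
B.~Kraus.
Local unitary equivalence of multipartite pure states.
\emph{Phys. Rev. Lett.}, 104:020504, 2010.

\bibitem[Luk82]{Luks82}
E.~M. Luks.
Isomorphism of graphs of bounded valence can be tested in polynomial time.
\emph{J. Comput. System Sci.}, 25:42--65, 1982.

\bibitem[LW24]{LW24}
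V.~Lysikov and M.~Walter.
Complexity theory of orbit closure intersection for tensors: reductions, completeness, and graph isomorphism hardness.
arXiv:2411.04639, 2024.

\bibitem[Sco80]{Scott80}
L.~L. Scott.
Representations in characteristic $p$.
In \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, pages 319--331. AMS, 1980.

\bibitem[Ser03]{Seress03}
\'A.~Seress.
\emph{Permutation Group Algorithms}.
Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
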